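\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmi}{\mathrm i}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{On locating spectral edges of periodic operators\\
by the sign of a determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Must the band edges of a periodic operator come from the boundary of the
Brillouin zone or from its symmetry points? Harrison, Kuchment, Sobolev and
Winn showed that they need not, starting from a numerical study of a periodic
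graph. They also proved that ``generic'' edges which do sit at the symmetry
points stay there under small perturbations.

We give short proofs of both results, using the sign of a characteristic
polynomial in place of an analysis of its roots. For the same graph, one
identity and the inequality of arithmetic and geometric means replace all the
numerics. The stability theorem, for single and touching bands at once, comes
from the fact that an even, strictly concave function is largest at the origin.
\end{abstract}

\section{Introduction}

The spectrum of a periodic self-adjoint elliptic operator is the union of the
ranges of its band functions $\lambda_j(k)$, with the quasimomentum $k$ running
over the Brillouin zone $B=[-\pi,\pi]^n$ (e.g., \cite{Ku,RS}). At which $k$ are
the ends of these ranges reached? For the Schr\"odinger operator on the line,
the periodic and anti-periodic problems supply them all. In higher dimensions
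the natural candidates are the boundary of $B$ and the set $X$ of ``corner''
points, whose coordinates are multiples of $\pi$.

Harrison, Kuchment, Sobolev and Winn \cite{HKSW} gave an answer in two parts.
First, there are periodic graphs, waveguides and manifolds having an isolated
band with both edges attained inside the zone (Theorems 4.1 and 4.2 there).
Second, for a generic operator, attainment of the edges on $X$ is stable under
small perturbations (Theorem 6.5 there). The example was later adapted to
$\Z$-periodic media \cite{EKW}. For a class of graphs containing it, a local
test that recognizes global extrema was found in \cite{BCCM}. Graphs with all
extrema on $X$ are constructed in \cite{FS}, and generic non-degeneracy of gap
edges is the subject of the recent preprint \cite{TY}. We are not aware of a
later simplification of either part of \cite{HKSW}, and the aim of this text is
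to simplify both.

Section \ref{S:graph} treats the graph of \cite{HKSW}. In that paper the gaps
are found numerically, and the boundary extrema by differentiating the secular
equation. We interpolate the characteristic polynomial between the four corner
points, after which a $4\times4$ table of exact values settles everything. The
closest idea known to us is that of \cite{FS}, where a polynomial containing
only the harmonics $\cos k_i$ confines the extrema to the corners. Sections
\ref{S:quantum} and \ref{S:guide} pass to quantum graphs, waveguides and
manifolds. This passage follows \cite{HKSW} and uses the same published theorem
on thin structures. No novelty is claimed for it.

Section \ref{S:stable}, which can be read on its own, proves the stability
theorem. The argument of \cite{HKSW} has separate parts for a single edge and
for two touching bands. In the harder, second part it expands a trace, a
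determinant and a discriminant, solves a quadratic equation, and estimates the
gradient of a square root that becomes singular as the gap closes. None of this
is needed if one evaluates the characteristic polynomial at the
\emph{perturbed} corner eigenvalue and uses its concavity in $k$. Section
\ref{S:remarks} collects some remarks.

\section{The combinatorial graph example}\label{S:graph}

\subsection{The operator and its characteristic polynomial}

The planar $\Z^2$-periodic graph $\Gamma$ of \cite{HKSW} has five vertices per
cell, of degrees $d_v=3,3,3,4,3$. On Bloch functions with quasimomentum $k$,
its adjacency operator $\Delta$ and its normalized Laplacian $L$ act by the
matrices
\[
\Delta(k)=\begin{pmatrix}
0&0&\rme^{\rmi k_1}&1&1\\
0&0&1&\rme^{\rmi k_2}&1\\
\rme^{-\rmi k_1}&1&0&1&0\\
1&\rme^{-\rmi k_2}&1&0&1\\
1&1&0&1&0
\end{pmatrix},
\qquad
L(k)_{uv}=\frac{\Delta(k)_{uv}}{\sqrt{d_ud_v}} .
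\]
Let $x_1(k)\le\dots\le x_5(k)$ be the eigenvalues of $3L(k)$, and put
\[
p(x,k)=\det\bigl(x-3L(k)\bigr),\qquad
\Sigma=\{k\in B:\ \sin k_1\sin k_2=0\}.
\]
The set $\Sigma$ consists of $\partial B$ and the two coordinate axes. In
particular, it contains $X$.

\begin{lemma}\label{L:identity}
Let $a_i=\cos(k_i/2)$ and $b_i=\sin(k_i/2)$. Then
\begin{equation}\label{E:identity}
p=p_{00}\,(a_1a_2)^2+p_{11}\,(b_1b_2)^2+p_{01}\,(a_1b_2)^2+p_{10}\,(b_1a_2)^2
+6x\,a_1a_2b_1b_2,
\end{equation}
where the corner polynomials $p_{rs}(x)=p(x,(r\pi,s\pi))$ are
\begin{align*}
p_{00}&=x^2(x+1)(x+2)(x-3), & p_{11}&=(x^2-2)(x^3-5x+3),\\
p_{01}&=x(x^2-1)(x^2-6),    & p_{10}&=(x^2-2)(x^3-5x-3).
\end{align*}
\end{lemma}

\begin{proof}
With $y=4x/3$ we have
$p=\frac34\det(\operatorname{diag}(x,x,x,y,x)-\Delta(k))$. Write
$c_i=\cos k_i$. Sorting the permutations by the length $1,\dots,5$ of the cycle
through the index $4$, we find that this determinant equals
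\begin{equation}\label{E:expand}
\begin{split}
&y(x^4-4x^2+2-2c_1)-4(x^3-2x)-2(x^2-1)(1+c_1+2c_2)\\
&\qquad-2x\bigl(1+c_1+c_2+\cos(k_1+k_2)\bigr)-2(1+c_1+2c_1c_2).
\end{split}
\end{equation}
Substituting the corner points gives the $p_{rs}$. The function
$p-\frac32x\sin k_1\sin k_2$ is affine in each of $c_1,c_2$. It is therefore
recovered from its corner values with the weights $(1+c_i)/2=a_i^2$ and
$(1-c_i)/2=b_i^2$, which is \eqref{E:identity}.
\end{proof}

\subsection{Edges of the second band}

\begin{theorem}\label{T:graph}
The second band of $L$ is isolated, and neither of its edges is attained on
$\Sigma$. More precisely,
\begin{gather}
x_1(k)<-\sqrt3<x_2(k)<-\tfrac23<x_3(k)\quad\text{for }k\in B,\label{E:gaps}\\
x_2(\tfrac\pi2,\tfrac\pi2)<-\sqrt2\le x_2(k)\le-1<x_2(\tfrac\pi3,-\tfrac\pi3)
\quad\text{for }k\in\Sigma.\label{E:inside}
\end{gather}
\end{theorem}

\begin{proof}
The corner polynomials take the following values:
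\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
x&p_{00}&p_{11}&p_{01}&p_{10}\\ \hline
-\sqrt3&6(2\sqrt3-3)&2\sqrt3+3&6\sqrt3&2\sqrt3-3\\
-\sqrt2&10\sqrt2-12&0&4\sqrt2&0\\
-1&0&-7&0&-1\\
-2/3&-176/243&-2282/243&-500/243&-14/243
\end{array}
\]
On $\Sigma$ the last term of \eqref{E:identity} vanishes, so there $p$ is a
convex combination of the $p_{rs}$.

In the first row all entries are positive, and in the last all are negative. By
the inequality of arithmetic and geometric means, $p$ has the same strict sign
off $\Sigma$ as well, provided that
\begin{equation}\label{E:amgm}
\sqrt{p_{00}p_{11}}+\sqrt{p_{01}p_{10}}>3|x|.
\end{equation}
In the first row the two products are $18$ and $36-18\sqrt3>4$, so the left
side exceeds $6>3\sqrt3$. In the last row already
$p_{00}p_{11}>\frac23\cdot9>4=9x^2$. Thus $-\sqrt3$ and $-2/3$ are never
eigenvalues. At $k=0$ the eigenvalues are $-2,-1,0,0,3$, and continuity gives
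\eqref{E:gaps}.

By \eqref{E:gaps}, for $x\in[-\sqrt3,-2/3]$ the sign of $p(x,k)$ is that of
$x_2(k)-x$. Hence the two middle rows give $-\sqrt2\le x_2\le-1$ on $\Sigma$.
Inserted into \eqref{E:identity}, they also give
\[
p\bigl(-\sqrt2,(\tfrac\pi2,\tfrac\pi2)\bigr)=2\sqrt2-3<0,\qquad
p\bigl(-1,(\tfrac\pi3,-\tfrac\pi3)\bigr)=\tfrac12>0,
\]
which are the outer inequalities in \eqref{E:inside}.
\end{proof}

\section{The quantum graph example}\label{S:quantum}

Let $G$ be the graph $\Gamma$ with all edges of length one. Let $H$ be
$-d^2/dt^2$ on $G$, with continuity and zero sum of outgoing derivatives at the
vertices. Denote its Floquet operators by $H(k)$ and its band functions by
$\lambda_j(k)$.

We recall the standard relation between $H$ and $L$ \cite{vB,HKSW}. For
$0<\omega<\pi$, a solution of $-\psi''=\omega^2\psi$ on the edge from $v$ to
$u$ is
\[
\psi(t)=\frac{\psi(v)\sin\omega(1-t)+\psi(u)\sin\omega t}{\sin\omega},
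\]
and the vertex condition reads $\sum_{u\sim v}\psi(u)=d_v\cos\omega\,\psi(v)$.
So $\psi\mapsto(\sqrt{d_v}\,\psi(v))_v$ is an isomorphism of
$\ker(H(k)-\omega^2)$ onto $\ker(L(k)-\cos\omega)$.

Put $\Phi(x)=\arccos^2(x/3)$, a strictly decreasing function. By
\eqref{E:gaps}, the only eigenvalue of $H(k)$ in $[\Phi(-2/3),\Phi(-\sqrt3)]$
is the simple eigenvalue $\Phi(x_2(k))$, and it lies in the interior. Its index
$m$ is thus independent of $k$, and $m>1$ because $\lambda_1(0)=0$. Theorem
\ref{T:graph} now becomes
\begin{equation}\label{E:four}
\max_B\lambda_{m-1}<\min_B\lambda_m<\min_\Sigma\lambda_m,\qquad
\max_\Sigma\lambda_m<\max_B\lambda_m<\min_B\lambda_{m+1}.
\end{equation}

\section{Thin waveguides and tubular manifolds}\label{S:guide}

We consider two $\Z^2$-periodic thickenings of $G$.

\emph{Waveguides.} Draw $G$ periodically in the plane, the edges being smooth
simple arcs of length one that meet only at the vertices, and transversally.
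Let $\Omega_\epsilon$ be a periodic domain with $C^2$ boundary, made of strips
of width $\epsilon$ along the edges and of junctions at the vertices. Each
junction lies in the disk of radius $R\epsilon$ about its vertex and is
star-shaped with respect to the concentric disk of radius $r\epsilon$, with
$r,R$ fixed. These are the domains of \cite{HKSW}. The operator is the Neumann
Laplacian.

\emph{Manifolds.} Let $d\ge2$. Replace each edge by the cylinder
$[0,1]\times\epsilon S^{d-1}$. Replace each vertex $v$ by a $d$-sphere with
$d_v$ holes, carrying a fixed metric scaled by $\epsilon$, the fixed metric
being a product near the unit boundary spheres. Gluing gives a connected
manifold $M_\epsilon$ without boundary. The operator is the (positive)
Laplace--Beltrami operator.

In both cases let $\lambda_j^\epsilon(k)$ be the band functions. We quote the
convergence theorem of \cite{KZ,RuS,EP}; see \cite[Section 9]{EP} for the Bloch
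conditions.

\begin{proposition}\label{P:thin}
For every $j$ and $k$, one has $\lambda_j^\epsilon(k)\to\lambda_j(k)$ as
$\epsilon\to0$.
\end{proposition}

The next statement contains Theorems 4.1 and 4.2 of \cite{HKSW}.

\begin{theorem}\label{T:guide}
For all small $\epsilon$, the operators on $\Omega_\epsilon$ and on
$M_\epsilon$ each have an isolated band, both edges of which are attained only
in $B\setminus\Sigma$. In particular, such a band occurs in every dimension
$d\ge2$ on a manifold without boundary with a free, isometric, co-compact
action of $\Z^2$.
\end{theorem}

\begin{proof}
The strict inequalities \eqref{E:four} survive uniformly small changes of the
band functions. So we only need the convergence in Proposition \ref{P:thin} to
be uniform in $k$.

Each of our spaces has a $\Z^2$-equivariant map $\theta$ to $\R^2$ that is
Lipschitz uniformly in $\epsilon$. On $\Omega_\epsilon$ take the coordinates,
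and on $M_\epsilon$ a map that is constant on the junctions and linear along
the cylinders. Multiplication by $\rme^{\rmi(k'-k)\cdot\theta}$ changes the
quasimomentum of a function $u$ from $k$ to $k'$, preserves $\|u\|$, and
changes $\|\nabla u\|$ by at most $C|k-k'|\,\|u\|$. By the min-max principle
the functions $(\lambda_j^\epsilon)^{1/2}$ are $C$-Lipschitz. Their pointwise
convergence on $B$ is therefore uniform.
\end{proof}

\section{Why do edges at the corner points stay there?}\label{S:stable}

Let $H_0=-\Delta+V_0$ and $H_V=H_0+V$ in $L^2(\R^n)$, where $\Delta$ is now the
usual Laplacian and $V_0,V$ are bounded, real and $\Z^n$-periodic. We write
$\|V\|$ for the supremum norm and identify opposite faces of $B$, so that
$X=\{0,\pi\}^n$. Let $\lambda_1(k,V)\le\lambda_2(k,V)\le\dots$ be the
eigenvalues of
\[
H_V(k)=(-\rmi\nabla+k)^2+V_0+V
\]
on $\R^n/\Z^n$, and let $\lambda_j(k)=\lambda_j(k,0)$. These functions are
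continuous, and $\min\lambda_j\to\infty$ as $j\to\infty$. The min-max principle
and complex conjugation give, respectively,
\begin{gather}
|\lambda_j(k,V)-\lambda_j(k)|\le\|V\|,\label{E:minmax}\\
\lambda_j(k_0+\xi,V)=\lambda_j(k_0-\xi,V)\quad\text{for }k_0\in X.
\label{E:even}
\end{gather}

We need one standard fact of perturbation theory (\cite{Kato}; compare
\cite[Lemma 6.1]{HKSW}), and include its proof.

\begin{lemma}\label{L:smooth}
Let $\lambda_0$ be an eigenvalue of $H_0(k_0)$, and
$S=\{s:\lambda_s(k_0)=\lambda_0\}$. Then
\[
F(k,\lambda,V)=\prod_{s\in S}\bigl(\lambda_s(k,V)-\lambda\bigr)
\]
is a smooth function of $(k,\lambda,V)$ near $(k_0,\lambda_0,0)$.
\end{lemma}

\begin{proof}
Take an orthonormal basis $(e_a)$ of the eigenspace and a small circle $\gamma$
about $\lambda_0$. For $(k,V)$ near $(k_0,0)$, the circle encloses exactly the
eigenvalues with $s\in S$. Let $P$ be their spectral projection. Since
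$H_V(k):H^2\to L^2$ is polynomial in $(k,V)$, the matrices
\[
(M_r)_{ab}=\frac1{2\pi\rmi}\oint_\gamma
z^r\bigl\langle(z-H_V(k))^{-1}e_b,e_a\bigr\rangle\,dz
=\bigl\langle H_V(k)^rPe_b,Pe_a\bigr\rangle,\qquad r=0,1,
\]
are smooth. The Gram matrix $M_0$ is close to the identity, so the $Pe_a$ form
a basis of the range of $P$. Hence $F=\det(M_1-\lambda M_0)/\det M_0$.
\end{proof}

The following notions are those of \cite[Definitions 6.2 and 6.3]{HKSW}; see
also Section \ref{SS:reading}.

\begin{definition}\label{D:main}
Consider all $j$ and $k_0$ such that $\lambda_j$ has a global extremum at
$k_0$, with value $\lambda_0$ in a given bounded interval $I$. The operator is
{\bf simple} on $I$ if all these $k_0$ belong to $X$. It is {\bf generic} on
$I$ if there are finitely many of them, and at each one of the following holds:
\begin{enumerate}
\item[(i)] $\lambda_0$ has multiplicity one at $k_0$, and the Hessian of
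$\lambda_j$ at $k_0$ is non-degenerate;
\item[(ii)] $\lambda_0$ has multiplicity two at $k_0$, the two band functions
through it satisfy $\lambda_-<\lambda_+$ in a punctured neighborhood of $k_0$,
and $D=(\lambda_--\lambda_0)(\lambda_+-\lambda_0)$ has a non-degenerate maximum
at $k_0$.
\end{enumerate}
\end{definition}

Theorem 6.5 of \cite{HKSW} is the case of the next result in which $V$ is a
small multiple of a fixed potential.

\begin{theorem}\label{T:stable}
Suppose that $H_0$ is simple and generic on a neighborhood of a compact
interval $\Lambda$. Then the same is true of $H_V$ whenever $\|V\|$ is small
enough.
\end{theorem}

\subsection{Single and touching bands together}

\begin{proof}[Proof of Theorem \ref{T:stable}]
Choose bounded open intervals $I\supset\Lambda$ and $J\supset\overline I$ with
$H_0$ simple and generic on $J$. By \eqref{E:minmax}, for small $V$ every band
edge of $H_V$ in $I$ comes from one of the finitely many band edges of $H_0$ in
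$J$. It suffices to follow one of these, say $\lambda_0=\max\lambda_j$. (For a
minimum, reverse the signs and the order of the eigenvalues.)

Let $k_0\in X$ be a point where this maximum is attained, and take $S$ and $F$
from Lemma \ref{L:smooth}. In case (i), $S=\{j\}$. In case (ii), $S=\{j,j+1\}$,
since $D<0$ forces $\lambda_+>\lambda_0$ at nearby points. In both cases the
Hessian $\partial_k^2F(k_0,\lambda_0,0)$ is negative definite by hypothesis. By
continuity, $\partial_k^2F$ is negative definite on a fixed open ball $U$
centered at $k_0$, for all $(\lambda,V)$ close to $(\lambda_0,0)$. Now set
\[
\lambda_*=\lambda_j(k_0,V),\qquad f(k)=F(k,\lambda_*,V).
\]
For small $V$, the function $f$ is strictly concave on $U$, is even about $k_0$
by \eqref{E:even}, and vanishes at $k_0$. Hence
\[
f(k_0+\xi)=\tfrac12\bigl(f(k_0+\xi)+f(k_0-\xi)\bigr)<f(k_0)=0
\qquad(k_0+\xi\in U,\ \xi\ne0).
\]
So the lowest factor of $f$ is negative there, and the other one, if present,
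is positive. In particular,
\begin{equation}\label{E:pinned}
\lambda_j(k,V)<\lambda_j(k_0,V)\quad\text{for }k\in U\setminus\{k_0\}.
\end{equation}

\emph{Simplicity.} Take such a ball about each of the finitely many maximum
points of $\lambda_j$. Outside these balls $\lambda_j\le\lambda_0-\eta$ for
some $\eta>0$. If $2\|V\|<\eta$, then \eqref{E:minmax} puts every maximum point
of $\lambda_j(\cdot,V)$ in one of the balls. By \eqref{E:pinned} it is the
center, and so lies in the finite set $X$.

\emph{Genericity.} The multiplicity of $\lambda_*$ at $k_0$ is at most $|S|$.
If it is two, then $f$ is the function $D$ of the perturbed operator, and we
have just verified (ii). If it is one, then near $k_0$ we have
$f=(\lambda_j(\cdot,V)-\lambda_*)h$ with $h(k_0)>0$, and both factors are
smooth by Lemma \ref{L:smooth} applied to $H_V$. The first factor vanishes at
$k_0$ together with its gradient. Therefore
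$\partial_k^2\lambda_j(k_0,V)=\partial_k^2f(k_0)/h(k_0)$ is negative definite,
which is (i).
\end{proof}

\subsection{On the definition of genericity}\label{SS:reading}

Definition \ref{D:main} restricts the band functions of which $\lambda_0$ is an
edge. The wording of \cite{HKSW} could also be read as imposing finiteness and
(i) or (ii) on \emph{every} band function that takes the value $\lambda_0$.
Call this strict genericity. As a hypothesis it is stronger, so Theorem
\ref{T:stable} applies. As a conclusion it coincides with ours at each edge
that is not interior to another band, in particular at each endpoint of the
spectrum. At the remaining edges it can be false, as the following example
shows. This is why we adopt Definition \ref{D:main}.

Let $q$ be $1$-periodic, equal to $0$ on $(0,\frac12)$ and to $1$ on
$(\frac12,1)$, and let $E_l$ be the band functions of $-d^2/dx^2+tq$. They are
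strictly monotone on $[0,\pi]$, and their extrema at simple eigenvalues are
non-degenerate \cite[Section XIII.16]{RS}. The first three edges are
$a=E_1(0)$, $b=E_1(\pi)$ and $c=E_2(\pi)$. The planar operator with potential
$tq(x_1)+tq(x_2)$ has Bloch eigenvalues $E_l(k_1)+E_{l'}(k_2)$, so
$\max\lambda_1=2b$ and $\min\lambda_2=a+c$.

The difference $a+c-2b$ equals $-\pi^2$ at $t=0$. It tends to $12\pi^2$ as
$t\to\infty$, since $E_l$ tends to the Dirichlet eigenvalue $(2\pi l)^2$ of
$(0,\frac12)$. At its first positive zero $t_0$ we have $c-b=b-a>0$. The level
$2b$ is then met only at $(\pi,\pi)$, $(0,\pi)$ and $(\pi,0)$, each time as in
(i). So the operator is simple and strictly generic near this level. For $t$
slightly below $t_0$, however,
\[
\lambda_2(0,\pi)=a+c<2b<b+c=\lambda_2(\pi,\pi).
\]
Thus $\lambda_2$ takes the edge value $2b$ on every path joining these two
points, hence infinitely often.

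\section{Final remarks}\label{S:remarks}

\begin{itemize}
\item The proof of Theorem \ref{T:stable} uses only the evenness of the band
functions, their uniformly continuous dependence on the perturbation, and the
continuity of $\partial_k^2F$. It therefore also covers the analytically
fibered operators with the symmetry $k\mapsto-k$ that are mentioned in
\cite[Section 7]{HKSW}. That symmetry pins a non-degenerate critical point of a
smooth function is an old observation, also recalled there. The point here is
to apply it to $F(\cdot,\lambda_*,V)$, which stays smooth when the bands touch.

\item The adjacency operator $\Delta$ of $\Gamma$ is not needed for Theorem
\ref{T:guide}, but it yields to the same method. Putting $y=x$ in
\eqref{E:expand} gives \eqref{E:identity} for $p=\det(x-\Delta(k))$, with $8x$
in place of $6x$ and
\begin{align*}
p_{00}&=x^2(x^3-8x-8), & p_{11}&=(x^2-2)(x^3-6x+4),\\
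p_{01}&=x(x^4-8x^2+8), & p_{10}&=(x^2-2)(x^3-6x-4).
\end{align*}
At each of $x=-\sqrt3$ and $x=-4/5$ these have a common sign, and
\eqref{E:amgm} holds with $4|x|$ on the right. This isolates the second band.
All $p_{rs}$ are non-negative at $-\sqrt2$ and negative at $-1$, so on $\Sigma$
the second eigenvalue lies in $[-\sqrt2,-1)$. The two test values in the proof
of Theorem \ref{T:graph} become $2\sqrt2-4<0$ and $0$. Again neither edge is
attained on $\Sigma$.

\item We have not revisited the additional numerical example with point
symmetries in \cite[Section 2.3]{HKSW}, nor the conjectures of that paper. None
of its three theorems depends on them.
\end{itemize}

\end{document}
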